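# Exotic surfaces that survive crosscaps of both signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahm proved that orientable surfaces in the 4-ball with different mod 2 Khovanov maps stay distinct after summing with standard projective planes of Euler number −2. His invariant vanishes after a single summand of Euler number +2. We construct a deformed invariant on which that summand acts by a polynomial variable, and we compute the action of every closed connected surface. This extends Nahm's theorem to knotted summands. For every $k$, we then construct exotic Möbius bands that stay exotic after adding $k$ crosscaps of either sign and arbitrarily many of the other.

## 1. Introduction

Surfaces are compact and smoothly, properly embedded, and need not be orientable. Isotopies fix the boundary and are smooth unless called topological. A pair is *exotic* if it is topologically but not smoothly isotopic. Coefficients are in $\mathbb F=\mathbb Z/2$ unless stated otherwise.

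Let $e$ be the normal Euler number, with the sign convention of [LS, N]. Let $P_\pm\subset S^4$ be the standard projective plane with $e=\pm2$. A *stabilization* of a connected surface is the result of finitely many operations of two kinds:

- attaching a *tube*, that is, surgery along any embedded 3-dimensional 1-handle;
- connected sum with any closed connected surface in $S^4$.

Put
$$\rho_\pm(S)=\tfrac14\big(2b_1(S)\pm e(S)\big).$$
A tube raises both numbers by one. A summand $P_\pm$ raises $\rho_\pm$ by one and fixes $\rho_\mp$.

### Previous results

Nahm [N, Theorem 1.1] proved that if $\Sigma_1,\Sigma_2\subset B^4$ are orientable, bound the same knot, and have $Kh(\Sigma_1)\ne Kh(\Sigma_2)$, then $\Sigma_1\#NP_-$ and $\Sigma_2\#NP_-$ are not isotopic for any $N$. Hence the exotic pairs of Hayden–Sundberg [HS] survive any number of standard crosscaps of one particular sign. His invariant vanishes on every surface with a $P_+$ summand.

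Other exotic nonorientable surfaces appear in [FKV, LS, M, BM]. For *orientable* stabilizations, Guth [G] used knot Floer homology to find exotic disks that survive any prescribed number of tubes. Hayden [H] used Bar-Natan homology to find exotic surfaces that survive one. I know of no earlier exotic pairs in $B^4$ that survive a prescribed, arbitrarily large number of crosscaps of both signs.

### New results

**Theorem A.** *For every $k\ge0$ there is a knot bounding ribbon disks $\Sigma_1,\Sigma_2\subset B^4$ with the following properties.*

1. *For either sign, the Möbius bands $\Sigma_1\#P_\pm$ and $\Sigma_2\#P_\pm$ are topologically isotopic, and their complements have fundamental group $\mathbb Z/2$.*
2. *If a stabilization $S$ of $\Sigma_1$ is isotopic to a stabilization of $\Sigma_2$, then $\rho_+(S)>k$ and $\rho_-(S)>k$.*

*In particular, $\Sigma_1\#aP_+\#bP_-$ and $\Sigma_2\#aP_+\#bP_-$ are an exotic pair whenever $a+b\ge1$ and $\min(a,b)\le k$.*

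Some bound on $\min(a,b)$ is necessary for any pair satisfying (1); see Remark 6.2. In the topological category, nonorientable surfaces in $B^4$ with group $\mathbb Z/2$ and the same boundary knot, $b_1$ and $e$ become isotopic after one tube [COP, Theorem C]. Theorem A shows that smoothly no fixed number of tubes suffices, even for Möbius bands.

**Theorem B.** *Let $\Sigma_1,\Sigma_2\subset B^4$ be any surfaces bounding the same knot, with $Kh(\Sigma_1)\neq Kh(\Sigma_2)$. Let $F_1,F_2\subset S^4$ be any closed connected surfaces with $b_1(F_i)=N$ and $e(F_i)=-2N$. Then $\Sigma_1\#F_1$ and $\Sigma_2\#F_2$ are not isotopic.*

Nahm's conclusion is the case of orientable $\Sigma_i$ and $F_1=F_2=NP_-$. Here the summands may be knotted and different from each other. They need not split off a standard projective plane, and such surfaces exist already for $N=1$ [HKMN].

Both theorems use the following invariant.

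**Theorem C.** *A knot diagram $K$ has an $\mathbb F[v]$-module $\mathcal H(K)$ with a reduction map $\mathcal H(K)\to Kh(K)$. Each surface $S\subset B^4$ bounding $K$ determines an element*
$$\Phi(S)\in\mathcal H(K)\otimes\Lambda H^1(S)$$
*with the following properties.*

1. *If $S$ and $S'$ are isotopic, an isomorphism $H^1(S)\cong H^1(S')$ carries $\Phi(S)$ to $\Phi(S')$.*
2. *The $\Lambda^0$ coefficient $\Phi_0(S)$ reduces to $Kh(S)$.*
3. *If $F\subset S^4$ is closed and connected, then $\Phi(S\#F)=v^{\rho_+(F)}\,\Phi(S)\wedge\omega_F$, where $\omega_F$ generates the top exterior power of $H^1(F)$.*
4. *Let $\Theta(S)\in\mathcal H(K)$ be the coefficient of the top exterior power. If $S$ is connected, attaching any tube multiplies $\Theta(S)$ by $v$.*

The main step towards Theorem A is to find disks whose invariants stay different after multiplication by a large power of $v$ (Section 5).

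We do not claim that the disks in Theorem A are topologically isotopic before a crosscap is added. Also, by (3), $\Phi$ does not detect the knotting of closed connected surfaces, so it does not answer Nahm's question about exotic closed surfaces.

### Sources of the method

The complex is a characteristic 2 version of the Khovanov–Rozansky complex [KR1, KR2], with the total differential studied by Rasmussen [Ra] and Ballinger [Ba]. Ballinger introduced the filtered homotopies used below and obtained nonorientable genus bounds from them. The weights and slides of Section 3 are adapted from Nahm [N], and the treatment of movie moves follows Bar-Natan [BN].

The stabilization formulas have Floer-theoretic analogues [KM, GM], and torsion was used to bound stabilization distance in [JZ]. Lemma 5.1 was suggested by Rozansky's description of twist complexes [Ro].

## 2. Filtered factorizations

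### 2.1. Algebra

Modules are bigraded by $(h,j)$. In Khovanov homology, $h$ will be the homological grading and $j=q-3h$. Write $F^hM$ for the part of $M$ in $h$-degrees at least $h$, and $\{m\}$ for a shift of $j$.

For a finite set $B$, let $R_B=\mathbb F[x_p:p\in B]$ with $\deg x_p=(0,-2)$. A *filtered factorization* is a free bigraded $R_B$-module, occupying finitely many $h$-degrees, with an endomorphism
$$d=d_0+d_1+\cdots,\qquad \deg d_i=(i,-3),\qquad d^2=\sum_{p\in B}x_p^3 .$$
When instead $d^2=0$, we speak of a *filtered complex*. For example, if $M,M'$ are filtered factorizations over $R_B$, then $\operatorname{Hom}(M,M')$ is a filtered complex with differential $[d,\cdot\,]$.

For a filtered complex define
$$\mathcal H^{h}(M)=\frac{F^hM\cap\ker d}{F^hM\cap d(F^{h-1}M)},\qquad E(M)=H\big(H(M,d_0),d_1\big).$$
Both are also graded by $j$. Taking the term of $h$-degree $h$ defines the *reduction* $\mathcal H^{h,j}\to E^{h,j}$. Inclusion defines $u:\mathcal H^{h+1,j}\to\mathcal H^{h,j}$, and we put $v=u^2$. Thus, for $[z]\in\mathcal H^h$,
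$$v^k[z]=0\iff z\in d(F^{h-2k-1}M).\tag{2.1}$$

A *morphism* $M\to M'$ of bidegree $(h,j)$ is an element of $\mathcal H^{h,j}(\operatorname{Hom}(M,M'))$. Morphisms can be composed and tensored.

**Lemma 2.1.**

(a) *If $E^{h',j}=0$ for all $h'>h$, then reduction is injective in bidegree $(h,j)$.*

(b) *If $E^{h',j-3}=0$ for all $h'\ge h+2$, then reduction is surjective in bidegree $(h,j)$.*

*Proof.* Suppose a cycle $z\in F^h$ has zero reduction. Its leading term is then $d_1y_{h-1}+d_0y_h$ with $d_0y_{h-1}=0$, so $z+d(y_{h-1}+y_h)\in F^{h+1}$. Hence the kernel of reduction lies in the image of $u$. Part (a) follows by descending induction on $h$.

A class in $E^{h,j}$ is represented by some $z=z_h+z_{h+1}$ with $dz\in F^{h+2}$. Under the hypothesis of (b), part (a) gives $\mathcal H^{h+2,j-3}=0$. So $dz=dy$ with $y\in F^{h+1}$, and $z+y$ is a lift. ∎

### 2.2. Diagrams

Let $\langle a,b\rangle$ be the free module on $1,\theta$, in bidegrees $(0,0),(0,1)$, with $d(\theta)=a$ and $d(1)=b\theta$. The operator
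$$\eta:\ 1\mapsto\theta,\quad\theta\mapsto0$$
satisfies $[d,\eta]=a$. We use two standard facts, valid over any coefficient ring ([KR2, §2], [Ba, §2.2]).

- **(K1)** If the variable $y$ does not occur in the total $d^2$, the projection $\langle x+y,b\rangle\otimes M\to M/(x+y)$ that kills $\theta$ is a homotopy equivalence over the remaining variables.
- **(K2)** Up to isomorphism, $\langle a_1,b_1\rangle\otimes\langle a_2,b_2\rangle$ is unchanged by the substitutions $(a_2,b_1)\mapsto(a_2+\lambda a_1,b_1-\lambda b_2)$ and $(b_1,b_2)\mapsto(b_1-\lambda a_2,b_2+\lambda a_1)$. For independent linear forms $a_1,a_2$, it therefore depends only on their span and on $a_1b_1+a_2b_2$.

To an arc with variables $x,y$ at its ends, assign
$$A(x,y)=\langle x+y,\ x^2+xy+y^2\rangle .$$
For four endpoints $1,2,3,4$ in cyclic order, put
$$\alpha=x_1+x_2,\quad\beta=x_1+x_4,\quad\gamma=x_1+x_3,\quad\delta=x_1+x_2+x_3+x_4 .$$
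Then $\sum x_i^3=\delta\psi+\alpha\beta\gamma$ for a quadratic form $\psi$. By (K2), after suppressing a common factor $\langle\delta,\psi\rangle$, the three pairings have factorizations
$$C(12|34)=\langle\alpha,\beta\gamma\rangle,\quad C(14|23)=\langle\beta,\alpha\gamma\rangle,\quad C(13|24)=\langle\gamma,\alpha\beta\rangle.\tag{2.2}$$

Define the saddle map $s:C(12|34)\to C(14|23)$, and the reverse saddle $s'$, by the same formula: $\theta\mapsto1$, $1\mapsto\gamma\theta$. These are chain maps of $j$-degree $-1$. As matrices they satisfy
$$s's=\gamma,\qquad \eta s+s\eta=1,\qquad \eta(s'\eta s)+(s'\eta s)\eta=1.\tag{2.3}$$

To a crossing with 0-resolution $12|34$, assign
$$C(12|34)\{1\}\xrightarrow{\ d_1=s\ }C(14|23)\{-1\},$$
in $h$-degrees $0,1$. Cancelling the entry $\theta\mapsto1$ of $s$ leaves $\langle\gamma,\alpha\beta\rangle$. So, as in [KR2],
$$\text{if the filtration is forgotten, a crossing is homotopy equivalent to }C(13|24).\tag{2.4}$$

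Given a tangle diagram $T$, choose *marks*, including its endpoints, that cut it into *pieces*, each an arc or a crossing. Give each mark a variable. Let $C(T)$ be the tensor product of the pieces over their shared variables, regarded as a module over the endpoint variables.

As usual, choose an orientation and lower $h$ by the number of negative crossings. The orientation affects nothing else. For a knot diagram put $\mathcal H(K)=\mathcal H(C(K))$.

### 2.3. Comparison with Bar-Natan's complex

Let $\mathsf{BN}$ be Bar-Natan's category of dotted cobordisms over $\mathbb F$, with two dots equal to zero. Let $[\![T]\!]$ be his complex of $T$ [BN].

**Proposition 2.2.** *On crossingless diagrams, $C$ is a fully faithful functor from $\mathsf{BN}$ to factorizations up to homotopy, compatible with planar gluing. Consequently $E(\operatorname{Hom}(C(T),C(T')))$ is the space of homotopy classes of chain maps $[\![T]\!]\to[\![T']\!]$ of all bidegrees. In particular, $E(C(K))=Kh(K)$.*

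This is well known in other settings [KR1, Ba]. We include a proof for ours.

*Proof.* By (K1), a circle gives $\langle0,x^2\rangle\simeq V$, where $V=\mathbb F[x]/(x^2)\{1\}$. Assign the unit and counit of $V$ to births and deaths. Assign multiplication by a variable to a dot, the map $s$ to a saddle, and the equivalences (K1) to changes of marks.

A closed diagram with $c$ circles has homology $V^{\otimes c}$, and each mark acts as the variable of its circle. Suppose $s$ merges two circles. Both $s$ and $s'$ are linear in all the variables, have degree $-1$, and satisfy $s's=x_1+x_3\ne0$. Hence $s(1)=1$ and $s'(1)=x_1+x_3$. So on closed diagrams we recover Khovanov's TQFT.

Now let $a,b$ be crossingless diagrams with the same endpoints. In both categories, dotted births and deaths split off each circle as a factor $V$. We may therefore assume that $a,b$ contain no circles.

Gluing on the reflection $\bar a$ and evaluating on the top class of $H(C(\bar a\cup a))$ gives a map
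$$H\operatorname{Hom}(C(a),C(b))\longrightarrow H(C(\bar a\cup b)).$$
On maps induced by dotted movies, it agrees with the corresponding evaluation on $\operatorname{Hom}_{\mathsf{BN}}(a,b)$, which is an isomorphism. So it is onto.

The arc factorization is self-dual up to a shift, so the two sides have the same finite dimension. Thus the map is bijective. This shows both that the functor is well defined and that it is fully faithful. The remaining assertions follow because $d_1$ is the sum of the saddle maps. ∎

## 3. The invariant

### 3.1. Simple movies

Call a movie $S:T\to T'$ in a disk *simple* if its surface is a union of disks and its boundary link $\bar T\cup T'$ is an unlink. The following are simple:

- Reidemeister moves, births, deaths and saddles;
- the identity movie of a piece, possibly with a change of marks or of the chosen saddle map;
- both sides of each Carter–Saito movie move, by inspection of the list in [BN, §8].

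Let $(h_S,j_S)$ be the bidegree of Bar-Natan's map $[\![S]\!]$. A simple movie can be oriented. With those orientations, and with $2m$ endpoints, the homotopy classes of maps $[\![T]\!]\to[\![T']\!]$ form the space
$$Kh(\bar T\cup T')\{-m\}=V^{\otimes\chi(S)}\{-m\},$$
and $[\![S]\!]$ has bidegree $(0,\chi(S)-m)$. So for a simple movie
$$E^{h,j}(\operatorname{Hom}(C(T),C(T')))=0\quad\text{unless }h=h_S\text{ and }j\le j_S.\tag{3.1}$$
By Lemma 2.1, $[\![S]\!]$ has a **unique lift** to a morphism $f_S:C(T)\to C(T')$ of the same bidegree.

### 3.2. Weights and slides

Let $\Xi$ be a finite-dimensional vector space in bidegree $(1,-1)$. Its exterior algebra $\Lambda$ is commutative, since we are in characteristic 2.

A *weight* on $T$ is a 0-chain $w=\sum w_p\,p$ on the marks, with $w_p\in\Xi$. Put
$$C(T,w)=\Big(C(T)\otimes\Lambda,\ \ d+\sum_p w_px_p\Big).$$
The added term is central and has square zero, so this is again a filtered factorization. Morphisms between such objects are taken to be $\Lambda$-linear.

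**Lemma 3.1.** *Let $S:T\to T'$ be simple, and let $w$ be supported on the endpoints. Two morphisms $C(T,w)\to C(T',w)$ of bidegree $(h_S,j_S)$ that agree modulo $\Xi$ are equal.*

*Proof.* The weight term is a scalar, so the Hom complex is $\operatorname{Hom}(C(T),C(T'))\otimes\Lambda$. The coefficient of a monomial in $\Lambda^r$ has $j$-degree $j_S+r$. For $r>0$ it vanishes by (3.1) and Lemma 2.1(a). ∎

A *strand* is an arc piece or one of the two branches of a crossing piece. If a strand $\ell$ has ends $p,q$, then $x_p+x_q$ is null-homotopic on the Bar-Natan complex of its piece. At a crossing, the homotopy is the reverse saddle [HN].

By (3.1) and Lemma 2.1(a), there is therefore an operator $\eta_\ell\in F^{-1}$ on that piece, of $j$-degree 1, with $[d,\eta_\ell]=x_p+x_q$. For $\xi\in\Xi$, the *slide*
$$1+\xi\eta_\ell:\ C(T,w)\longrightarrow C(T,w+\xi\,\partial\ell)$$
is a chain isomorphism, and a morphism of bidegree $(0,0)$.

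Slides on different pieces commute. On one piece, Lemma 3.1 shows that a composite of slides depends only on the total chain $\sum\xi_i\ell_i$, and not on the chosen homotopies. So every 1-chain $c$ of strands with coefficients in $\Xi$ determines a morphism
$$\tau(c):C(T,w)\to C(T,w+\partial c),\qquad \tau(c)\tau(c')=\tau(c+c').$$
By the same lemma, in the models (2.2) we may use $\eta$ for the strand $12$ of $12|34$ and for the strand $14$ of $14|23$.

### 3.3. Surfaces

Present a cobordism $S$ by a movie $T_0\to\dots\to T_m$ in which each step is a simple movie inside a disk and the identity outside it. This gives $S$ a cell structure:

- The vertices are the marks of the frames.
- The horizontal edges are the strands of the frames.
- The vertical edges of a step are traced by the marks outside its open disk.
- The 2-cells are the components of the simple movies and the rectangles traced by the other strands.

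A cellular 1-cycle $z$ with coefficients in $\Xi$ consists of horizontal chains $c_0,\dots,c_m$ and vertical parts $w_1,\dots,w_m$. They satisfy $\partial c_i=w_i+w_{i+1}$, where $w_0=w_{m+1}=0$.

The lift $f_i$ of the $i$th step is linear in the variables carrying $w_i$. So it maps $C(T_{i-1},w_i)$ to $C(T_i,w_i)$. Define
$$\Phi(S,z)=\tau(c_m)\,f_m\,\tau(c_{m-1})\cdots f_1\,\tau(c_0).$$
It has the bidegree of $[\![S]\!]$. For a link cobordism this is $(-e(S)/2,\chi(S))$, by [LS, §3].

**Proposition 3.2.** *The morphism $\Phi(S,z)$ depends only on the homology class of $z$, and is invariant under isotopy of $S$.*

*Proof.* Add $\xi$ times the boundary of a 2-cell to $z$. This replaces some $f_i$ by $\tau(\xi c')f_i\tau(\xi c)$, where $c,c'$ are the horizontal parts of that boundary.

For a rectangle, the slide commutes with $f_i$ and the two slides cancel. For a component of the simple movie, both morphisms are local, have the same endpoint weight on source and target, and agree modulo $\Xi$. They are equal by Lemma 3.1. This proves the first claim.

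It follows that two further operations preserve $\Phi$.

(i) *Replacing consecutive steps that form a simple movie by another simple movie with the same Bar-Natan map.* Choose $z$ in the coarser cell structure in which these steps are a single step. They then contribute the composite of their lifts, which is the unique lift of their Bar-Natan map.

(ii) *Exchanging consecutive steps in disjoint disks.* Choose $z$ in the coarser cell structure that omits the middle frame. The two lifts then act on different tensor factors and commute.

These operations let changes of auxiliary choices be commuted with other steps, absorbed into them, or cancelled. Planar isotopies only relabel variables.

By Carter–Saito [CS], movies of isotopic surfaces are otherwise related by exchanges (ii) and by movie moves. The two sides of a movie move are simple and have the same Bar-Natan map [BN], so (i) applies. ∎

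Now take $\Xi=H^1(S)$ and let $[z]\in H_1(S)\otimes H^1(S)$ be the canonical element. Call the result $\Phi(S)$.

Removing a boundary point turns $B^4$ into $\mathbb R^3\times(-\infty,1]$. So surfaces in $B^4$, and their isotopies, are described by movies starting from the empty diagram. We obtain $\Phi(S)\in\mathcal H(K)\otimes\Lambda H^1(S)$.

Proposition 3.2 gives Theorem C(1). Modulo $\Xi$ all slides are the identity, which gives C(2).

## 4. Tubes and connected sums

**Lemma 4.1.** *Let $S'$ be obtained by attaching a tube to a connected cobordism $S$. There is a splitting $H^1(S')=H^1(S)\oplus\mathbb F\xi_\mu\oplus\mathbb F\xi_\lambda$ for which the coefficient of $\xi_\mu\xi_\lambda$ in $\Phi(S')$ is $v\,\Phi(S)$.*

*Proof.* A neighbourhood of the 1-handle is standard. After an isotopy, $S$ therefore has a step that is the identity of $12|34$, and $S'$ replaces this step by the two saddles
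$$12|34\to14|23\to12|34 .$$

The 1-skeleton of $S$ lies in $S'$. Choose cycles in it representing a basis of $H_1(S)$. Complete them to a basis of $H_1(S')$ with two more cycles:

- $\mu$ is the boundary of the removed 2-cell $12\times I$.
- $\lambda$ consists of the strand $14$ in the middle frame, the vertical edges from its ends to the next frame, and a path in the 1-skeleton of $S$.

Let $\xi_\mu,\xi_\lambda$ be the corresponding dual basis elements. The variable $\xi_\mu$ occurs only in the local factor
$$(1+\xi_\mu\eta)\,s'\,(1+\xi_\lambda\eta)\,s\,(1+\xi_\mu\eta).$$
By (2.3), its coefficient of $\xi_\mu$ is $\xi_\lambda\cdot\mathrm{id}$.

This factor is a morphism of $h$-degree 0, while $\xi_\mu\xi_\lambda$ has $h$-degree 2. So this identity map is regarded as an element of $F^{-2}$, which means that it is $v$. Since $\xi_\lambda^2=0$, we may set $\xi_\lambda=0$ in all the other factors. They then compose to $\Phi(S)$. ∎

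This proves Theorem C(4).

For a closed connected $F\subset S^4$, let $\phi(F)$ be the invariant of the connected sum of $F$ with the identity cobordism of an arc. By Proposition 2.2,
$$\phi(F)\in\mathbb F[u,x]/(x^2)\otimes\Lambda H^1(F),\qquad \deg u=(-1,0).$$
Its bidegree is $(-e(F)/2,-b_1(F))$. A summand $F$ can be inserted into a movie along a small arc, and its cycles can be chosen inside the inserted part. Hence
$$\Phi(S\#F)=\phi(F)\,\Phi(S)\quad\text{whenever }\phi(F)\text{ does not involve }x.\tag{4.1}$$

**Lemma 4.2.** *We have $\phi(P_-)=\xi$ and $\phi(P_+)=v\xi$, where $\xi$ generates $H^1(P_\pm)$.*

*Proof.* The constant coefficient has odd $j$-degree, so it vanishes. The coefficient of $\xi$ has bidegree $(0,0)$ for $P_-$ and $(-2,0)$ for $P_+$. It suffices to show that this coefficient is nonzero. We show that it is a homotopy equivalence once the filtration is forgotten.

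Take the saddle $12|34\to14|23$. Outside its disk, join $2$ to $4$ by a strand $\ell$, and extend $3$ to a new endpoint $5$ by a strand crossing $\ell$ once. Both frames are now kinked arcs from $1$ to $5$.

Adding a Reidemeister I move at each end gives the standard movie of $P_+$ or $P_-$, according to the choice of crossing. The Reidemeister maps are invertible by uniqueness of lifts, so we omit them.

The core of the crosscap consists of the strands $12$ and $\ell$ before the saddle, the vertical edges at $1$ and $4$, and the strand $14$ after the saddle. So the coefficient of $\xi$ is
$$G=(\eta s+s\eta)+s\eta_\ell .$$

By (2.4), there is an unfiltered equivalence $\epsilon$ from the crossing to $A(x_2,x_4)\otimes A(x_3,x_5)$. Let $\eta'$ be the operator $\eta$ on $A(x_2,x_4)$. Then $\epsilon\eta_\ell+\eta'\epsilon$ is a cycle of $j$-degree 1, in a Hom complex whose homology lies in even degrees. It is therefore null-homotopic. So we may replace the crossing by these two arcs, and $\eta_\ell$ by $\eta'$.

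Now remove $A(x_2,x_4)$ by (K1). The projection kills the image of $\eta'$ and sets $x_2=x_4$. What remains of $G$ is $\eta s+s\eta$, which is the identity matrix by (2.3). ∎

*Proof of Theorem C(3).* Kamada [K] proved that every closed connected nonorientable surface in $S^4$ becomes a connected sum of standard projective planes after finitely many tubes are attached; see also [BS]. If $F$ is orientable, first attach a tube that makes it nonorientable. In either case, some number $t$ of tubes turns $F$ into some $F'=aP_+\#bP_-$.

Lemma 4.2 and (4.1) give $\phi(F')=v^a\omega_{F'}$. Applying Lemma 4.1 $t$ times gives $v^t\phi(F)=v^a\omega_F$.

Multiplication by $v$ is injective on $\mathbb F[u,x]/(x^2)$. Hence $a\ge t$ and $\phi(F)=v^{a-t}\omega_F$. Finally $a-t=\rho_+(F)$, and (4.1) applies. ∎

In particular, if $S$ is a stabilization of a disk $D$, then
$$\Theta(S)=v^{\rho_+(S)}\,\Theta(D).\tag{4.2}$$

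*Proof of Theorem B.* Here $\rho_+(F_i)=0$, so the $\Lambda^N$ component of $\Phi(\Sigma_i\#F_i)$ is $\Phi_0(\Sigma_i)\otimes\omega_{F_i}$. An isotopy would give
$$\Phi_0(\Sigma_1)\otimes\omega=\Phi_0(\Sigma_2)\otimes\omega_{F_2}$$
for some $\omega\neq0$. Over $\mathbb F$ this forces $\Phi_0(\Sigma_1)=\Phi_0(\Sigma_2)$. Reducing gives $Kh(\Sigma_1)=Kh(\Sigma_2)$, a contradiction. ∎

## 5. Disks that survive large powers of $v$

We build a knot from many copies of one tangle, each of which can be filled in two ways. The two uniform choices give disks. Any gradual passage from one to the other goes through diagrams with far fewer circles, and these have no homology in the relevant degree.

### 5.1. The tangle

On three strands, let $U_1,U_2$ be the usual cap–cup diagrams. Let $\sigma_i$ be the crossing whose 0-resolution is the identity diagram $\mathbf 1$ and whose 1-resolution is $U_i$. Put
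$$\Delta=\sigma_1\sigma_2\sigma_1,\qquad T=\Delta^4 .$$
Thus $T$ is two full twists. Orient its strands in alternating directions, so that 8 of its 12 crossings are negative.

The tangle $TU_i$ is isotopic to $U_i$. Fix such an isotopy, and let $\iota_i$ be the oriented cobordism
$$U_i\xrightarrow{\text{isotopy}}TU_i\xrightarrow{\text{saddle}}T .$$
It induces a morphism of bidegree $(0,-1)$.

**Lemma 5.1.** *The cone of $([\![\iota_1]\!],[\![\iota_2]\!]):U_1\oplus U_2\to[\![T]\!]$, with the $U_i$ in homological degree $-1$, is homotopy equivalent to a complex supported in degrees at most $-1$.*

*Proof.* Write tangles for their complexes. Suppress $j$-shifts, and omit the overall shift of $h$ by $-8$. Let $Y=(U_1\oplus U_2\to\mathbf 1)$ be the complex of saddles in degrees $-1,0$. The cone is equivalent to $\Delta^4Y$, so we must represent $\Delta^4Y$ in degrees at most 7.

Delooping and Gaussian elimination give the standard simplification
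$$\Delta\simeq(\mathbf 1\to U_1\oplus U_2\to U_2U_1\oplus U_1U_2)$$
in degrees $0,1,2$. They also give $\Delta U_1\simeq U_2U_1$ and $\Delta U_2\simeq U_1U_2$, both in degree 2. So the map $\Delta U_1\oplus\Delta U_2\to\Delta$ is a $2\times2$ matrix from $U_2U_1\oplus U_1U_2$ to itself.

Suppose its first diagonal entry were not an isomorphism. Then the cone of $\Delta U_1\to\Delta$ would be a minimal complex containing $U_2U_1$. But up to a shift this cone is $\Delta\sigma_1^{-1}\simeq\sigma_1\sigma_2$, whose minimal complex contains only $\mathbf 1,U_1,U_2,U_1U_2$. This contradicts uniqueness of minimal complexes.

The second diagonal entry is an isomorphism for the same reason, using $\Delta\sigma_2^{-1}\simeq\sigma_2\sigma_1$. The off-diagonal entries join nonisomorphic indecomposable objects, so the matrix is invertible.

Cancelling it represents $\Delta Y$ in degrees at most 1. Each of the other three factors $\Delta$ raises this bound by at most 2. ∎

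### 5.2. The knot

Fix an even integer $N\ge4$. On a sphere, use a longitude in $\mathbb R/N\mathbb Z$ and a height coordinate. Take a south cap of heights at most $0$ and a north cap of heights at least $2N+3$.

For $i\in\mathbb Z/N$, let *column $i$* be a thin vertical strip at longitude $i$. It spans the heights $[0,2N+2]$ if $i$ is even, and $[1,2N+3]$ if $i$ is odd. The caps and columns form two disjoint interlocking combs, whose union we call $\Omega_0$. Extending column 0 up to the north cap joins them into a disk $\Omega$.

Give column $i$ exactly $N$ *sites*. They lie at heights $2,4,\dots,2N$ if $i$ is even, and at heights $3,5,\dots,2N+1$ if $i$ is odd. A site is a thin horizontal box that meets $\partial\Omega$ in three vertical strands:

1. the left edge of column $i$;
2. the right edge of column $i$;
3. the left edge of column $i+1$.

The $n=N^2$ sites are disjoint. Let $J$ be obtained from $\partial\Omega$ by inserting $T$ at every site. It is a knot because $T$ is a pure braid. Remove a point of the sphere to obtain a planar diagram.

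Inserting $U_1$ at a site cuts column $i$. Inserting $U_2$ joins column $i$ to column $i+1$ by a bridge, and so cuts the disk complementary to $\Omega$. For either $i=1$ or $i=2$, inserting $U_i$ everywhere cuts a disk along $n$ disjoint chords, and gives $n+1$ circles.

Let $D_i$ consist of the births of these circles, followed by $\iota_i$ at every site. It has $n+1$ minima, $n$ saddles, no maxima and connected boundary. So $D_1$ and $D_2$ are ribbon disks for $J$.

For a set $\mathcal A$ of sites, let $c(\mathcal A)$ be the number of circles obtained by inserting $U_2$ at the sites of $\mathcal A$ and $U_1$ at the others.

**Lemma 5.2.** *If $|\mathcal A|<N$, then $c(\mathcal A)\le n+3-\sqrt{|\mathcal A|/6}$.*

*Proof.* Cut $\Omega_0$ at all the sites outside $\mathcal A$. This leaves $n+2-|\mathcal A|$ regions. Two of them, the *roots*, contain the caps. Each other region lies in a single column.

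Form a graph with these regions as vertices and the bridges at $\mathcal A$ as edges. It has no loops, because adjacent columns belong to different combs. Let $\nu$ be the number of vertices that are neither isolated nor roots. The graph then has at most $n+2-|\mathcal A|-\nu/2$ components.

The circles we are counting bound the planar surface obtained from $\Omega$ by these cuts and bridges. That surface has Euler characteristic $n+1-2|\mathcal A|$, and has no more components than the graph. Therefore
$$c(\mathcal A)\le2\big(n+2-|\mathcal A|-\nu/2\big)-\big(n+1-2|\mathcal A|\big)=n+3-\nu .$$

It remains to show that $|\mathcal A|\le6\nu^2$. Let $a_i$ be the number of sites of column $i$ in $\mathcal A$, and let $t$ be the number of $i$ with $a_i>0$.

A bridge between the two roots would require one column to be uncut from the south cap up to the bridge, and its neighbour to be uncut from there to the north cap. That needs at least $N$ sites in $\mathcal A$, which is excluded. So if $a_i>0$, column $i$ or column $i+1$ contains a vertex counted by $\nu$. Hence $t\le2\nu$.

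The $a_i$ bridges from column $i$ end on column $i+1$ at points separated from one another by sites of column $i+1$. They therefore meet at least $a_i-a_{i+1}$ regions there, and at most one of these is a root. Summing over $i$,
$$\sum_i\max(a_i-a_{i+1},0)\le\nu+t\le3\nu .$$
Some $a_i$ is zero, because $|\mathcal A|<N$. So every $a_i$ is at most $3\nu$, and $|\mathcal A|\le3\nu t\le6\nu^2$. ∎

### 5.3. The lower bound

**Proposition 5.3.** *For every $k\ge0$ and all sufficiently large even $N$, we have $v^k\Theta(D_1)\ne v^k\Theta(D_2)$.*

*Proof.* **Step 1: a larger complex.** Put $Z_i=C(U_i)\{-1\}$ and $Z=Z_1\oplus Z_2$. Choose a filtered chain map $\iota:Z\to C(T)$ representing the morphisms of $\iota_1$ and $\iota_2$. Let $Z'$ be a copy of $Z$ shifted by $(-1,3)$, and form the mapping cylinder
$$M=Z\oplus Z'\oplus C(T),\qquad d(z')=(dz)'+z+\iota z .$$

The inclusion $C(T)\to M$ has a chain retraction, given by $z\mapsto\iota z$ and $z'\mapsto0$. The homotopy $z\mapsto z'$ shows that $\iota$ and the inclusion of $Z$ define the same morphism $Z\to M$.

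Write $M=Z_1\oplus Z_2\oplus Z_*$, where $Z_*=Z'\oplus C(T)$. Under Proposition 2.2, the quotient $Z_*=M/Z$ corresponds to the cone in Lemma 5.1.

Let $\widetilde C$ be obtained from $C(J)$ by replacing $C(T)$ by $M$ at every site. As a module,
$$\widetilde C=\bigoplus_{\mathbf s}\widetilde C_{\mathbf s},\qquad \mathbf s:\{\text{sites}\}\to\{1,2,*\}.$$
Each term of $d$ either preserves the *state* $\mathbf s$ or changes one $*$ to $1$ or $2$. The map $d_0$ preserves the state. Let $\mathcal A(\mathbf s)$ be the set of sites in state 2, and let $|\mathbf s|$ be the number of stars.

By Proposition 2.2 and Lemma 5.1,
$$E^{h}(\widetilde C_{\mathbf s})=0\quad\text{for }h>-|\mathbf s|.\tag{5.1}$$

If $\mathbf s$ has no stars, the top $j$-degree of $H(\widetilde C_{\mathbf s},d_0)$ is $c(\mathcal A(\mathbf s))-n$. The factorization $(Z_*,d_0)$ is a fixed finite sum of shifted crossingless diagrams. Replacing $U_1$ by one of them changes the number of circles by a bounded amount. So there is a constant $\kappa\ge0$, independent of $N$, such that
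$$H(\widetilde C_{\mathbf s},d_0)\text{ vanishes in degrees }j>c(\mathcal A(\mathbf s))-n+\kappa|\mathbf s|.\tag{5.2}$$

The image of $\Theta(D_i)$ in $\mathcal H^{0,1}(\widetilde C)$ is represented by a cycle $z_i$ supported on the constant state $i$. This cycle is the class of the $n+1$ births.

We claim that **$z_1$ is not a boundary, even if the filtration is forgotten**. Append to $D_1$ a concordance from $J$ to the unknot. The result is the trivial disk summed with a 2-knot. By Theorem C(3), its invariant is the nonzero class $1\in V$. So $\Theta(D_1)$ is nonzero in $H(C(J),d)$, and the retraction $\widetilde C\to C(J)$ proves the claim.

**Step 2: bounding the number of stars.** Put $r=2k+1$. Choose an integer $m$ with
$$\sqrt{m/6}>2+\kappa r,$$
and let $N\ge m+r$. Suppose that $v^k\Theta(D_1)=v^k\Theta(D_2)$. By (2.1),
$$z_1+z_2=dy\quad\text{for some }y\in F^{-r}\widetilde C .$$

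Let $\widetilde C_{\le r}$ be the subcomplex of states with at most $r$ stars. Filter $\widetilde C/\widetilde C_{\le r}$ by the number of stars. Since $d_0$ preserves states, (5.1) shows that this quotient has $E^h=0$ for all $h\ge-r$.

The image of $y$ in the quotient is a cycle in $F^{-r}$. By Lemma 2.1(a), it is a boundary. After changing $y$ by a boundary, we may therefore assume that $y\in\widetilde C_{\le r}$. Its filtration level will no longer matter.

**Step 3: cutting $y$ in two.** Write $y=y'+y''$, where $y'$ is supported on states with $|\mathcal A(\mathbf s)|<m$ and $y''$ on the remaining states. Consider the cycle
$$\zeta=z_1+dy'=z_2+dy'' ,$$
which has $j$-degree 1.

The differential never decreases $|\mathcal A(\mathbf s)|$ and never increases $|\mathcal A(\mathbf s)|+|\mathbf s|$. So the two expressions for $\zeta$ show that it is supported on states satisfying
$$|\mathcal A(\mathbf s)|\ge m,\qquad |\mathcal A(\mathbf s)|+|\mathbf s|<m+r .$$
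These states span a subcomplex $\mathcal W$.

Each of them has $m\le|\mathcal A(\mathbf s)|<N$ and $|\mathbf s|<r$. By Lemma 5.2 and (5.2), $H(\mathcal W,d_0)$ is supported in degrees
$$j\le3-\sqrt{m/6}+\kappa r<1 .$$
The $h$-filtration is finite, so $H(\mathcal W,d)$ also vanishes in degree $j=1$. Thus $\zeta$ is a boundary, and so is $z_1$. This contradicts Step 1. ∎

## 6. Proof of Theorem A

For a disk $D\subset B^4$, let $G(D)$ be the quotient of $\pi_1(B^4\setminus D)$ by the normal closure of the square of a meridian.

**Lemma 6.1.** *For $i=1,2$ we have $G(D_i)\cong\mathbb Z/2$.*

*Proof.* Since $D_i$ is ribbon, the Wirtinger meridians of $J$ generate $G(D_i)$. They are involutions in this group.

At each site, the saddle identifies the meridians of two adjacent strands at one end of $T$. The product $g$ of the three meridians at that end therefore equals the remaining meridian, so $g^2=1$.

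A full twist conjugates the three meridians by $g^{\pm1}$. Since $T$ is two full twists, the meridians at its two ends agree.

Following the circle $\partial\Omega$, we see that all the meridians outside the sites are equal. Those inside the sites are words in them. So $G(D_i)$ is generated by one involution, which is nontrivial in the abelianization. ∎

Choose $N$ as in Proposition 5.3. With bars denoting mirror images, put
$$K=J\#\bar J,\qquad \Sigma_i=D_i\,\natural\,\bar D_i .$$

**Topological isotopy.** We use the following theorem of Conway–Orson–Powell [COP, Theorem B]. Suppose two nonorientable surfaces in $B^4$ have complements with group $\mathbb Z/2$, the same boundary knot of determinant 1, the same Euler number, and the same $b_1\le3$. Then they are topologically ambiently isotopic rel boundary.

By Lemma 6.1 and van Kampen's theorem,
$$\pi_1\big(B^4\setminus(\Sigma_i\#P_\pm)\big)\cong G(\Sigma_i)\cong\mathbb Z/2 .$$

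The double cover $X$ of $B^4$ branched along $\Sigma_1$ is a rational homology ball. Its fundamental group is the index two subgroup of $G(\Sigma_1)$, so it is trivial. For a rational homology ball, the order of $H_1(\partial X;\mathbb Z)$ is the square of the order of its image in $H_1(X;\mathbb Z)$. Hence $\det K=1$, and part (1) follows.

Further standard summands can be added in an external collar, so they preserve topological isotopy.

**Smooth distinction.** Suppose that $S_1$ and $S_2$ are isotopic stabilizations of $\Sigma_1$ and $\Sigma_2$. They have the same $\rho_\pm$.

Append to both a concordance from $J\#\bar J$ to $J$ that is a product on the summand $J$. It turns $\Sigma_i$ into the connected sum of $D_i$ with a 2-knot. So it turns $S_1,S_2$ into isotopic stabilizations of $D_1,D_2$, without changing $\rho_\pm$. By (4.2),
$$v^{\rho_+(S_1)}\Theta(D_1)=v^{\rho_+(S_1)}\Theta(D_2).$$
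Proposition 5.3 now gives $\rho_+(S_1)>k$.

Reflection exchanges $\rho_+$ and $\rho_-$, and takes $\Sigma_i$ to $\bar D_i\natural D_i$. The same argument applied to the mirror images gives $\rho_-(S_1)>k$. This proves part (2).

Finally, $\Sigma_i\#aP_+\#bP_-$ has $(\rho_+,\rho_-)=(a,b)$, which gives the last assertion of the theorem. ∎

**Remark 6.2.** A bound on $\min(a,b)$ cannot be avoided. By Baykur–Sunukjian [BS], the Möbius bands in Theorem A(1) become smoothly isotopic after finitely many tubes. Their group is $\mathbb Z/2$, so each tube amounts to a summand $P_+\#P_-$; see [COP, §1.2]. Hence $\Sigma_1\#aP_+\#bP_-$ and $\Sigma_2\#aP_+\#bP_-$ are isotopic once $a$ and $b$ are both large enough.
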